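# Factorized boundary based tensor network renormalization group at $\mathcal O(\chi^4)$ cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a scale-doubling renormalization group for two-dimensional tensor networks that costs $\mathcal O(\chi^4)$ at bond dimension $\chi$. This is one power below the variational boundary method of Song and Kawashima. The projectors are again optimized in a global boundary environment, but each is restricted to a span of product vectors. For a class of reflection-positive models, we prove that the computed free energy is variational and that the discarded weights bound its error. For the critical Ising model, we prove that the restricted family contains projectors with error $\chi^{-4+o(1)}$, the rate observed numerically for unrestricted projectors. The sweeps that search for these projectors are a local optimization without a global guarantee. All results are analytical.

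## I. Introduction

The tensor renormalization group (TRG) [1] evaluates a partition function by repeatedly merging neighboring tensors and truncating their bonds to dimension $\chi$. Its accuracy has been improved along two routes. The first chooses better truncations, as in the higher-order TRG (HOTRG) [2], the second renormalization group [3], and the corner-transfer-matrix and bond-weighted schemes [4,5]. The second filters out short-range entanglement, at a higher cost [6,7]. On the first route, the variational boundary method (VBTRG) of Song and Kawashima [8] takes its environment from a boundary matrix product state (MPS). It outperformed the other methods of its class in Ising benchmarks, at a cost that can be reduced to $\mathcal O(\chi^5)$.

That cost is shared by the cheapest scale-doubling schemes we know of [5,9,10]. It comes from contracting two three-leg tensors with a dense isometry. The core-tensor method [11] reaches $\mathcal O(\chi^4)$ per step, but absorbs only one row and column at a time. For the critical Ising model, fits of the free-energy error give $\chi^{-3.02}$ for TRG [6] and $\chi^{-4}$ for HOTRG [12].

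In this work, we remove the dense isometry. A projector supported on $R$ product vectors can be optimized and applied at cost $\mathcal O(R\chi^3)$. An arbitrary projector may need $R=\chi^2$, so the question is whether $R=\chi$ loses accuracy. We prove that it still attains the rate $\chi^{-4+o(1)}$ at the Ising critical point. The critical boundary state on a merged bond is close to a weighted matrix multiplication tensor, and the low rank of that tensor supplies the product vectors.

Several ingredients have earlier sources. Product-vector decompositions [13] underlie tensor hypercontraction [14] and have been applied to tensor networks [15]. Our error estimate adapts the repeated reflections of chessboard estimates [16]. The corner structure of renormalized bonds was described away from criticality in Ref. [12]. Triangle states were studied in Ref. [17], which also shows that critical states are not exactly of that form. Matrix multiplication tensors were used to compress tensor networks in Ref. [18], and Rényi entropies to bound truncation errors in Ref. [19].

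## II. Methods

### A. Variational boundary tensors

Consider spins with finitely many states on the square lattice. Let the nearest-neighbor interaction matrix $M=WW^T$ have positive entries, with $W$ real and invertible. We assume that the free-boundary Gibbs measures converge to the same limit along every increasing sequence of regions exhausting the plane. The ferromagnetic Ising and Potts models satisfy this at all temperatures. We write $p=-\beta f$ for the limit of $\ln Z$ per site.

The site tensor splits as

$$
O_{abcd}=\sum_s T_0(a,b,s)\,T_0(c,d,s),\qquad T_0(a,b,s)=W(s,a)W(s,b).
$$

We picture $O$ as a unit square and $T_0$ as a right isosceles triangle with short sides $a,b$ and hypotenuse $s$. The cutting diagonal alternates in a checkerboard pattern. Each triangle is then the mirror image of its neighbors, and each side lies on a straight mirror line of the network.

Gluing a triangle to its mirror image along $b$ gives

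$$
(\mathcal DT)\big(h,h',(a,a')\big)=\sum_b T(a,b,h)\,T(a',b,h').
$$

This is a triangle of twice the area, with short sides $h,h'$, whose mirror images generate the same network. One renormalization step is

$$
T_n=(\mathcal DT_{n-1})\,w_n, \tag{1}
$$

where the real isometry $w_n$ maps the merged hypotenuse to at most $\chi$ states. Two steps double the length scale. We take $\chi$ to be at least the number of spin states.

The hypotenuse of $T_n$ covers $L_n=2^{\lceil n/2\rceil}$ microscopic indices. It lies along an axis for odd $n$ and along a diagonal for even $n$. Its halves carry the basis built at step $n-2$ and the mirror image of that basis. The isometries therefore define nested orthogonal projectors on microscopic indices,

$$
P_n\le P_{n-2}\otimes\bar P_{n-2},\qquad P_{-1}=P_0=1,
$$

where the bar denotes spatial reflection.

The global environment of this segment is the reduced density matrix $\rho_n$ of the half-plane boundary state. Inserting a matrix $A$ on the segment multiplies $Z$ by $\operatorname{Tr}\rho_nA$. The discarded weight is

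$$
\varepsilon_n=\operatorname{Tr}\rho_n(1-P_n). \tag{2}
$$

Following Ref. [8], we approximate the boundary state by a variational uniform MPS [20] of bond dimension $D\le\chi$. We use one MPS for the axes and one for the diagonals, each with symmetric matrices. Let $C^2$ be the fixed point of the MPS transfer map, with $\operatorname{Tr}C^4=1$. Let $B(a)$ be the product of MPS matrices along half of the segment, projected on the current basis vector $a$. The environment of the merged bond is then $\Theta\Theta^T$, where

$$
\Theta(a,a')=C\,B(a)B(a')^T C .
$$

We abbreviate $B(u)=\sum_a u(a)B(a)$.

### B. Construction of the projectors

We restrict the isometry to the form

$$
w(a,a';k)=\sum_{r=1}^{R}u_r(a)\,v_r(a')\,c_{rk}, \tag{3}
$$

with $\chi\le R\le\chi^{3/2}$. The isometric condition is $c^TGc=1$, where $G_{rs}=(u_r\cdot u_s)(v_r\cdot v_s)$.

To optimize $w$, we fit $\Theta$ by $\sum_r u_r\otimes v_r\otimes z_r$. Here $z_r=\sum_k c_{rk}\zeta_k$, and the $\zeta_k$ are at most $\chi$ orthonormal $D\times D$ matrices. Regard $\zeta_k$ and $Y_r=CB(u_r)B(v_r)^TC$ as the rows of matrices $\zeta$ and $Y$. One sweep of alternating least squares [13] has three stages:

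1. Solve $Gc=Y\zeta^T$ for $c$.
2. Replace $\zeta$ by the polar factor of $c^TY$.
3. Solve $\sum_s (v_r\cdot v_s)(cc^T)_{rs}\,u_s(a)=\operatorname{Tr}[z_r^TCB(a)B(v_r)^TC]$ for the $u_s$, and then the corresponding equations for the $v_s$.

Each update minimizes the residual over its own variables, so the residual never increases. At the end, we replace $c$ by $c(c^TGc)^{-1/2}$, dropping null directions. The range of $w$ then contains that of the fit, so the squared residual bounds the weight discarded from $\Theta$.

The tensor $\Theta$ is never formed. Each $Y_r$ and each right-hand side in stage 3 takes $\mathcal O(\chi^3)$ operations. The other matrix products take $\mathcal O(R\chi^3)$, and the linear systems take $\mathcal O(R^3)$. One sweep therefore costs $\mathcal O(R\chi^3)$.

### C. The renormalization process

With Eq. (3), the step (1) and the boundary update become

$$
T'(h,h',k)=\sum_r c_{rk}\sum_b\Big[\sum_a u_r(a)T(a,b,h)\Big]\Big[\sum_{a'}v_r(a')T(a',b,h')\Big],
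$$

$$
B'(k)=\sum_r c_{rk}\,B(u_r)B(v_r)^T .
$$

Both are evaluated exactly by $\mathcal O(R)$ products of $\chi\times\chi$ matrices. For $R=\chi$, the cost is $\mathcal O(\chi^4)$ and the memory is $\mathcal O(\chi^3)$.

Unlike Ref. [8], we do not rescale the isometries, since that would spoil the variational property. After $N$ steps, our estimate is

$$
p_N=2^{1-N}\ln\|T_N\|_\infty ,
$$

where $\|\cdot\|_\infty$ is the largest absolute entry. We write $\|\cdot\|$ for the Frobenius norm.

## III. Results

**Theorem 1.** For every model of Sec. II A and every choice of isometries, $p_N\le p$. Let $\Delta=\sum_{n=1}^N2^{-n/2}\sqrt{\varepsilon_n}$. If $2^N\Delta^2\le\frac12$, then

$$
p-p_N\le4\Delta^2+3\cdot2^{-N}\ln\chi .
$$

**Theorem 2.** Consider the Ising model at its critical temperature. For every $\eta>0$ and all sufficiently large $\chi$, there are $N\le4\log_2\chi$ and isometries of the form (3), with $R=\chi$, such that

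$$
0\le p-p_N\le\chi^{-4+\eta}.
$$

The proof of Theorem 2 uses two recent bounds on the tensor rank of matrix multiplication. For every $\eta>0$,

$$
\operatorname{rank}\langle m,m,m\rangle=\mathcal O(m^{9/4+\eta}),\qquad
\operatorname{rank}\langle m^2,m^2,m\rangle=\mathcal O(m^{4+\eta}). \tag{4}
$$

The first is from Ref. [21] and the second from Refs. [22,23]. Both are cases of Theorem 1.2 of Ref. [23]. They are used only to show that the product vectors exist, and the algorithm itself uses ordinary arithmetic. Without Eq. (4), our proof gives Theorem 2 with $R=\lceil\chi^{(\sqrt{17}+1)/4}\rceil$, at cost $\mathcal O(\chi^{4.281})$.

Given the projectors, an error $\delta$ is thus reached in $\delta^{-1-o(1)}$ operations. An $\mathcal O(\chi^5)$ method with the same convergence exponent needs $\delta^{-5/4}$.

An advantage remains if fast matrix multiplication is allowed on both sides. A dense step then costs $\chi^{4+o(1)}$, and pairwise contraction cannot do better because its intermediate tensor has $\chi^4$ entries. Our step costs $\chi^{13/4+o(1)}$.

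### A. Proof of the variational bound

*Growth rate.* Since $\|\mathcal DT\|\le\|T\|^2$, the limit

$$
g(T)=\lim_{k\to\infty}\|\mathcal D^kT\|^{1/2^k}
$$

exists, with $g(T)\le\|T\|$ and $g(\mathcal DT)=g(T)^2$. Gluing any tensor to its mirror image at least squares its largest entry, because the diagonal entries of the result are sums of squares. Hence $\|T\|_\infty\le g(T)$.

Orient the tiling generated by $T$ so that the hypotenuses form a square grid, with four triangles per square. Let $Z_m(T)$ be its contraction on a torus of $2m\times2m$ squares. For $m=2^k$, we have $Z_m(T)=Z_1(X)$ with $X=\mathcal D^{2k}T$. This torus arises from $X$ by four mirror gluings, so

$$
\|X\|_\infty^{16}\le Z_1(X)\le\|X\|^{16}.
$$

Since $X$ has $e^{\mathcal O(m)}$ entries, $Z_m(T)^{1/(16m^2)}\to g(T)$. In particular, $g(T_0)=e^{p/2}$.

We also have $Z_m(T)=\operatorname{Tr}(\mathcal T\mathcal T^T)^m$, where $\mathcal T$ is the transfer matrix of one row of squares. Applying an isometry to all horizontal hypotenuses compresses $\mathcal T$ and cannot increase its singular values. The same argument for columns then handles the vertical hypotenuses. Thus $g(Tw)\le g(T)$, and

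$$
\|T_N\|_\infty\le g(T_N)\le g(T_0)^{2^N}.
$$

This proves $p_N\le p$.

*Reflection positivity.* Rescale $W$ so that $p=0$. Let $X$ be a tensor with the microscopic legs of a convex union of tiles. Denote by $\langle X\rangle$ the infinite-volume factor by which $Z$ changes when $X$ replaces the exact block $\Psi$. It is the Gibbs average of $X/\Psi$, with both regarded as functions of the boundary spins. Positivity of the weights gives $|\ln\Psi|=\mathcal O(\text{perimeter})$, so

$$
|\langle X\rangle|\le\|X\|\,e^{\mathcal O(\text{perimeter})}. \tag{5}
$$

For a chosen side, let $(X,X')$ be the expectation of $X$ joined along that side to the mirror image of $X'$. In a symmetric finite region, this is the Euclidean product of two half-networks, divided by $Z$. The limiting form is therefore positive semidefinite, and orthogonal projectors on that side are self-adjoint for it. Since $(\Psi,\Psi)=1$ and $(X,\Psi)=\langle X\rangle$, the Cauchy–Schwarz inequality gives

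$$
\langle X\rangle^2\le(X,X). \tag{6}
$$

Now let $X$ be a triangle and choose its hypotenuse. Then $(X,X)$ is the expectation of a square. After $2k$ reflections across its sides, this square becomes two copies of $\mathcal D^{2k}X$ joined along their hypotenuse. Equations (5) and (6) give

$$
(X,X)^{4^k}\le\|\mathcal D^{2k}X\|^2e^{\mathcal O(2^k)}.
$$

Letting $k\to\infty$, we obtain

$$
\langle X\rangle^2\le(X,X)\le g(X)^2. \tag{7}
$$

*Accumulation of errors.* Let $X_n$ be $T_n$ with its legs expanded isometrically into microscopic indices. Then $g(X_n)=g(T_n)\le1$, and $X_n=\Phi P_n$ with $\Phi=\mathcal DX_{n-1}$. Define

$$
d_n=1-\langle X_n\rangle,\qquad d'=1-\langle\Phi\rangle .
$$

Equation (6), applied along the side $b$, gives $d'\le1-(1-d_{n-1})^2\le2d_{n-1}$. Along the hypotenuse of $\Phi$, Eq. (7) gives $(\Phi,\Phi)\le1$, and hence $(\Phi-\Psi,\Phi-\Psi)\le2d'$.

With $Q=1-P_n$, we have $(\Psi Q,\Psi Q)=\varepsilon_n$. Therefore

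$$
d_n=d'+\varepsilon_n+(\Psi Q,\Phi-\Psi)\le d'+\varepsilon_n+\sqrt{2d'\varepsilon_n}.
$$

It follows that $\sqrt{d_n}\le\sqrt{2d_{n-1}}+\sqrt{\varepsilon_n}$. Starting from $d_0=0$, we get $d_N\le2^N\Delta^2$, and so

$$
\|T_N\|_\infty\ge\chi^{-3/2}g(T_N)\ge\chi^{-3/2}(1-2^N\Delta^2).
$$

The inequality $-\ln(1-x)\le2x$ for $0\le x\le\frac12$ completes the proof of Theorem 1. ∎

The weights $\varepsilon_n$ refer to the exact environment. By the triangle inequality for purifications, $\sqrt{\varepsilon_n}$ exceeds its MPS estimate by at most the Bures distance between the two density matrices. The inequality $p_N\le p$ holds whatever the quality of the MPS.

### B. Corner structure of the critical boundary state

Let $\rho$ be the critical Ising boundary state reduced to $L$ consecutive spins, where $L\ge2$ is a power of two. We use Jordan–Wigner Majorana modes $m=1,\dots,2L$, divided into halves $I_1$ and $I_2$. A purification $\Theta$ of $\rho$ is a tensor with legs $I_1,I_2,E$.

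We approximate $\Theta$ using two notions of rank. The *tensor rank* is the least number of terms $u\otimes v\otimes z$. The *matrix rank* is the rank across $I_1I_2|E$. For either notion, the best approximation error is independent of the purification, because purifications are related by partial isometries on $E$. It is also unchanged by unitaries or pure ancillas on either half.

With the modes ordered as $I_1,I_2,E$, each Majorana operator is a tensor product over the three legs. Orthogonal transformations of the modes within one half are implemented by product unitaries.

Call a family of matrices indexed by $L$ *small* if, for every $q\in(0,1]$, its singular values satisfy $\sum_is_i^q=\mathcal O(1)$. We write $A\approx A'$ when $A-A'$ is small. The sum $\sum_is_i^q$ is subadditive, so smallness is preserved by sums and by multiplication with bounded matrices. We use the following criterion.

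**(S)** If all derivatives of $F(x,y)$ are bounded uniformly in $L$ on a fixed rectangle, then the matrix $L^{-1}F(m/L,m'/L)$ is small. This remains true after multiplying its entries by a bounded function of the parities of $m,m'$.

To verify (S), extend $F$ smoothly and periodically and expand it in a Fourier series. Each term has rank at most two, and the norms of the terms decay faster than any power.

*The boundary states.* The critical Gibbs measure is unique, so $\rho$ can be computed from the leading transfer-matrix eigenvector on wide cylinders. In the diagonal direction, this eigenvector is the ground state of the critical transverse-field Ising chain [24]. It is Gaussian, with covariance [25]

$$
\Gamma_{mm'}=\frac{2}{\pi(m-m')}\quad\text{for odd }m-m',
$$

and zero otherwise, up to sign conventions.

In the axis direction, the eigenvector is also Gaussian [26]. The pseudospin of the momentum pair $\pm\theta$ points along $(\sqrt2\sin\frac\theta2,\cos\frac\theta2)$, instead of $(\sin\frac\theta2,\cos\frac\theta2)$. The covariance on the infinite line is thus $H\Gamma H^T$. Here $H$ fixes the odd modes and acts on the even ones as the orthogonal convolution with symbol

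$$
\left(\frac{1-\kappa e^{i\theta}}{1-\kappa e^{-i\theta}}\right)^{\pm1/2},\qquad|\kappa|=3-2\sqrt2 .
$$

The entries of $H$ decay exponentially, so those crossing the three endpoints of $I_1,I_2$ form a small matrix. The restriction of $H$ to each half therefore differs from its orthogonal polar factor by a small matrix. Consequently, after orthogonal transformations within the halves, the axis covariance on $I_1\cup I_2$ is $\approx\Gamma$. From here on, $\Gamma$ is restricted to these modes.

*Open chains.* Consider the uniform open Majorana chain on $e+1,\dots,e+n$, with $e$ and $n$ even. A sine transform gives its pure ground-state covariance

$$
J_{mm'}=\frac1{n+1}\left[\frac1{\sin\frac{\pi(m-m')}{2n+2}}+\frac{(-1)^m}{\sin\frac{\pi(m+m'-2e)}{2n+2}}\right] \tag{8}
$$

for odd $m-m'$, and zero otherwise. Take three independent chains on $(-L,L]$, $(0,2L]$ and $(L,3L]$. Let $\Gamma^*$ be their joint covariance restricted to $(0,2L]$. It involves two copies of each mode.

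**Lemma 1.** After adding pure ancillas and applying orthogonal transformations within each half, the covariance of $\rho$ is $\approx\Gamma^*$.

*Proof.* Subtract the poles of the two terms in Eq. (8). For $n=L$ or $2L$, criterion (S) shows that $J$ equals, up to a small matrix, the bulk kernel $\Gamma$ plus two end terms,

$$
\frac{2(-1)^m}{\pi(m+m'-2e)}\quad\text{and}\quad\frac{2(-1)^m}{\pi\,[2(e+n+1)-m-m']}.
$$

Each end term depends only on the position of its own end. By (S), it may be restricted to modes within distance $L/4$ of that end. Likewise, the blocks of $\Gamma$ connecting $I_1$ to $I_2$ may be restricted to modes within $L/4$ of the midpoint.

As ancillas, take the open chains on $I_1$ and on $I_2$. Their covariance is

$$
J_1\oplus J_2\approx\Gamma+E_{\rm out}+E_{\rm in}.
$$

Here $E_{\rm out}$ contains the two outer end terms. The matrix $E_{\rm in}$ contains the two end terms at the midpoint, minus the connecting blocks of $\Gamma$.

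Rotate each mode with its ancilla by

$$
U=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix},\qquad\varphi=\varphi(m/L).
$$

We choose $\varphi$ smooth, equal to $0$ on $[\frac34,\frac54]$ and to $\pi/2$ on $[0,\frac14]\cup[\frac74,2]$. For smooth $f$, the commutator of $f(m/L)$ with $\Gamma$ is small, by (S) with $F=[f(x)-f(y)]/(x-y)$. Hence $U$ preserves $\Gamma\oplus\Gamma$ up to a small matrix. It leaves $E_{\rm in}$ in the second copy and moves $E_{\rm out}$ to the first. Therefore

$$
U(\Gamma\oplus J_1\oplus J_2)U^T\approx(\Gamma+E_{\rm out})\oplus(\Gamma+E_{\rm in}).
$$

Up to small matrices, the first summand is the chain on $(0,2L]$, and the second is the restriction of the other two chains. ∎

Each of the three chains is cut at its center. Let $\lambda_1\ge\lambda_2\ge\cdots$ be their common Schmidt probabilities. The state with covariance $\Gamma^*$ has the purification

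$$
\Theta^*=\sum_{i,j,k}\sqrt{\lambda_i\lambda_j\lambda_k}\;|i,j\rangle_{I_1}|j,k\rangle_{I_2}|k,i\rangle_E . \tag{9}
$$

The fermionic reordering signs are absorbed into the local bases.

**Lemma 2.** For fixed $t>0$,

$$
\mu(t):=\sum_j\lambda_jj^t\le L^{(t^2+2t)/24+o(1)}.
$$

*Proof.* The $\lambda_j$ are products, over independent modes, of probabilities $\nu_i\le\frac12$ or $1-\nu_i$. These satisfy $4\nu_i(1-\nu_i)=s_i^2$. The $s_i$ are the singular values of the block of $J$ joining the even modes on the left to the odd modes on the right.

By Eq. (8), this block equals $-1/[\pi(j+k+\frac12)]$, with $0\le j,k<L/2$, up to a small matrix. Divide the indices into dyadic regions according to $\max(j,k)$, and apply (S) at the scale of each region. This gives

$$
\sum_is_i^q=\mathcal O(\ln L)\qquad(0<q\le1). \tag{10}
$$

It also shows that replacing $\frac12$ by $1$ is a small change, since the difference has an extra factor $2^{-\ell}$ at scale $2^\ell$.

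Widom's theorem [27] states that, for $0<s<1$, the $L\times L$ matrix $1/[\pi(j+k+1)]$ has

$$
\big(\pi^{-2}\operatorname{arcsech}s+o(1)\big)\ln L
$$

eigenvalues above $s$. By Weyl's inequalities, small perturbations preserve this asymptotic count.

For $0<\alpha<1$, we have $\ln\sum_j\lambda_j^\alpha=\sum_i\ln[\nu_i^\alpha+(1-\nu_i)^\alpha]$, and each summand is at most $s_i^{2\alpha}$. By Eq. (10), the terms with $s_i\le s_0$ contribute $\mathcal O(s_0^\alpha\ln L)$. We may therefore use the limiting density and let $s_0\to0$. Substituting $s=\operatorname{sech}\pi\xi$ gives

$$
\frac{\ln\sum_j\lambda_j^\alpha}{\ln L}\to\frac1\pi\int_0^\infty\!\Big[\ln(1+e^{-2\pi\alpha\xi})-\alpha\ln(1+e^{-2\pi\xi})\Big]d\xi=\frac{\alpha^{-1}-\alpha}{24}.
$$

Finally, $j\lambda_j^\alpha\le\sum_i\lambda_i^\alpha$. For $\alpha=1/(1+t)$, this yields Arikan's inequality [28], $\mu(t)\le(\sum_j\lambda_j^\alpha)^{1+t}$, and the lemma follows. ∎

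The next lemma transfers approximations of $\Theta^*$ to $\Theta$. Constants $K$ may depend on fixed exponents, but not on $L$, on ranks or on thresholds.

**Lemma 3.** Let $\Gamma'\approx\Gamma''$ be covariances on the two halves. Suppose a purification of $\Gamma''$ is within distance $\epsilon$ of a tensor of rank $R$, in either sense. Then, for $q,x\in(0,1]$, a purification of $\Gamma'$ is within distance $K(\epsilon+\sqrt x)$ of a tensor of rank at most $Kx^{-q}R$, in the same sense.

*Proof.* A covariance $A$ has a pure Gaussian extension with covariance

$$
\hat A=\begin{pmatrix}A&\sqrt{1+A^2}\\-\sqrt{1+A^2}&-A\end{pmatrix}.
$$

Ricard's inequality [29] states that $\|\sqrt X-\sqrt Y\|_{2q}\le K\|X-Y\|_q^{1/2}$ for positive matrices and all Schatten exponents $q>0$, with $K$ independent of dimension. Hence $\hat\Gamma'\approx\hat\Gamma''$.

The Bloch–Messiah normal form [30] relates the two pure states, up to a phase, by

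$$
\Theta'=F\prod_i\big(\cos\theta_i+\sin\theta_i\,f_i^\dagger f_i'^\dagger\big)\,\Theta''.
$$

The $f_i,f_i'$ are independent modes annihilating $\Theta''$, and $F$ is a product of creation operators for further such modes. The numbers $2\sin\theta_i$ are singular values of $\hat\Gamma'-\hat\Gamma''$, and each factor of $F$ contributes a singular value $2$. Thus $F$ has boundedly many factors, and $\sum_i\sin^q\theta_i\le K$.

Expand the product as $\sum_Sa_SM_S$, where the monomial $M_S$ contains $F$ and the pairs in $S$. The vectors $M_S\Theta''$ are orthonormal, and

$$
\sum_S9^{|S|}|a_S|^q\le\prod_i(1+9\sin^q\theta_i)\le K. \tag{11}
$$

Retain the terms with $|a_S|\ge x$. The omitted squared norm is at most $Kx^{2-q}\le Kx$. The retained operator has operator norm at most $\sum_S|a_S|\le K$.

Each creation operator is a sum of three tensor-product operators, so $M_S$ multiplies either rank by at most $K9^{|S|}$. By Eq. (11), these multipliers sum to at most $Kx^{-q}$ over the retained terms. Applying the retained operator to the approximation of $\Theta''$ proves the lemma. ∎

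### C. Counting the product vectors

**Proposition.** Fix $\eta>0$. In either lattice direction, and for all $L$ and $R\ge1$, the purification $\Theta=\rho^{1/2}$ is within squared distance

$$
KL^{2+\eta}R^{-t+\eta}
$$

of a real tensor in each of the following cases:

- (a) matrix rank at most $R$, with $t=4$;
- (b) tensor rank at most $R$, with $t=\sqrt{17}-1$;
- (c) tensor rank at most $R$, with $t=4$.

Only case (c) uses Eq. (4).

*Proof.* We first truncate Eq. (9) at a threshold $R_0\ge1$. The discarded weight is a probability for independent indices $i,j,k$ with distribution $\lambda$. We bound it by Markov's inequality and Lemma 2.

For (a), retain the terms with $ik\le R_0$ and arbitrary $j$. The matrix rank is at most $R_0(1+\ln R_0)$. The discarded weight is at most $\mu(4)^2R_0^{-4}\le KL^{2+\eta}R_0^{-4}$.

For (b), retain the terms with $ijk\le R_0$. There are at most $R_0(1+\ln R_0)^2$ of them. Since $t^2+2t=16$, the discarded weight is at most $\mu(t)^3R_0^{-t}\le KL^{2+\eta}R_0^{-t}$.

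For (c), divide each index range into dyadic intervals $[2^\ell,2^{\ell+1})$. On a box formed by three such intervals, Eq. (9) is a matrix multiplication tensor up to diagonal maps on its legs. Its rank is symmetric in the three sizes, so we order their logarithms as $\ell_1\ge\ell_2\ge\ell_3$.

If $2\ell_3\le\ell_2$, the box is a restriction of

$$
\langle2^{\ell_1-\ell_2},1,1\rangle\otimes\langle4^m,4^m,2^m\rangle,\qquad m=\lceil\ell_2/2\rceil .
$$

By Eq. (4), its rank is at most $K2^{(\ell_1+\ell_2)(1+\eta)}$.

If $2\ell_3>\ell_2$, put $m=\ell_2-\ell_3$ and $m'=2\ell_3-\ell_2$. The box is then

$$
\langle2^{\ell_1-\ell_2},1,1\rangle\otimes\langle4^m,4^m,2^m\rangle\otimes\langle2^{m'},2^{m'},2^{m'}\rangle .
$$

Since $\ell_1-\ell_2+4m+\frac94m'=\ell_1+\frac34\ell_2+\frac12\ell_3$, its rank is at most $K2^{(\ell_1+3\ell_2/4+\ell_3/2)(1+\eta)}$.

Let $r(i,j,k)$ be the maximum of $ij$ and $ij^{3/4}k^{1/2}$ over all permutations of the three indices. Retain the boxes whose smallest corner has $r\le R_0$. There are at most $(1+\log_2R_0)^3$ such boxes, each of rank at most $KR_0^{1+\eta}$.

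Because $r$ is increasing, every discarded term has $r>R_0$. The discarded weight is therefore at most

$$
\big[3\mu(4)^2+6\mu(4)\mu(3)\mu(2)\big]R_0^{-4}\le KL^{2+\eta}R_0^{-4}.
$$

Here the two products have exponents $48/24$ and $47/24$ in $L$, respectively.

In all three cases, apply Lemmas 1 and 3 with $x=R_0^{-4}$. The squared error grows by at most a constant factor over the stated bound, and the rank grows by a factor $KR_0^{4q}$. Taking the real part does not increase the error and multiplies the rank by at most four. Since $q$ and $\eta$ are arbitrarily small, choosing $R_0$ as a power of $R$ slightly below one proves the claim for large $R$. Bounded $R$ is covered by increasing $K$. ∎

### D. Free energy at the critical point

We now prove Theorem 2. Take $R=\chi$ and use case (c). Alternatively, take $R=\lceil\chi^{4/(\sqrt{17}-1)}\rceil$ and use case (b), which gives the version without Eq. (4).

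At step $n$, let $\Theta=\rho_n^{1/2}$. Let $\Pi$ project onto the span of the $R$ product vectors $u_r\otimes v_r$ supplied by the proposition. Let $\Theta_\chi$ be the approximation of matrix rank at most $\chi$ from case (a). Then

$$
\|\Theta-\Pi\Theta_\chi\|\le\|(1-\Pi)\Theta\|+\|\Theta-\Theta_\chi\|\le KL_n^{1+\eta/2}\chi^{-2+\eta}.
$$

Define $P_n$ as the orthogonal projector onto the range of

$$
(P_{n-2}\otimes\bar P_{n-2})\,\Pi\,\Theta_\chi .
$$

This range has dimension at most $\chi$ and lies in the span of the vectors $P_{n-2}u_r\otimes\bar P_{n-2}v_r$. It therefore defines an isometry of the form (3) in the current bases.

By reflection symmetry, each half of the segment has discarded weight $\varepsilon_{n-2}$. Hence

$$
\sqrt{\varepsilon_n}\le\sqrt{2\varepsilon_{n-2}}+KL_n^{1+\eta/2}\chi^{-2+\eta}.
$$

Since $L_n=2L_{n-2}$ and $\sqrt2<2$, summing this recursion gives

$$
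\sqrt{\varepsilon_n}\le K2^{n(1/2+\eta/4)}\chi^{-2+\eta}.
$$

Choose the largest $N$ with $2^N\le\chi^{4-5\eta}$. Then $\Delta^2\le K(\ln\chi)^2\chi^{-4+4\eta}$, so $2^N\Delta^2\le\frac12$ for large $\chi$. Theorem 1 now gives

$$
0\le p-p_N\le4\Delta^2+6\chi^{-4+5\eta}\ln\chi\le\chi^{-4+6\eta}
$$

for large $\chi$. Since $\eta$ was arbitrary, Theorem 2 follows. ∎

## IV. Conclusion and outlook

We have lowered the cost of boundary-optimized tensor renormalization from $\mathcal O(\chi^5)$ to $\mathcal O(\chi^4)$, both per coarse-graining step and per optimization sweep. Since a projector of rank $\chi$ needs at least $\chi$ product vectors, $R=\chi$ is the smallest possible choice. The projectors remain orthogonal, so the free energy is variational and its error is controlled by their discarded weights. At the Ising critical point, the restricted family attains the rate $\chi^{-4+o(1)}$.

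Theorem 2 is an asymptotic existence result. We have not proved that the sweeps find its projectors, or that $D\le\chi$ gives a sufficiently accurate environment. The constants inherited from Eq. (4) may be very large, and the product vectors may be poorly conditioned. The elementary version, with cost $\mathcal O(\chi^{4.281})$, may therefore be the better guide in practice. We make no claim about performance at the bond dimensions benchmarked in Ref. [8], or relative to entanglement filtering and direct boundary methods. Those comparisons require numerical work.

The rate uses the free-fermion solution through Lemmas 1–3. Comparable corner estimates for an interacting critical model would allow the same counting, with its central charge entering Lemma 2. Factorized projectors may also be useful in three dimensions, where dense isometries are more expensive still.
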